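\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dM}{\vec{M}}
\DeclareMathOperator{\Int}{int}

\title{The Mycielski construction increases the Shannon capacity of every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Settling a problem left open by Csonka and Simonyi, we show that the Mycielskian of every graph has strictly larger Shannon OR-capacity than the graph itself. This was previously known for graphs whose capacity is attained by a finite power. We also prove the corresponding statement for the Sperner capacity of every digraph.
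\end{abstract}
\maketitle

\section{Introduction}
For a finite simple graph $G$ with at least one vertex, let $G^k$ be its $k$th \emph{OR-power}, in which two words of $V(G)^k$ are adjacent if they are adjacent in at least one coordinate. The \emph{Shannon OR-capacity} of $G$ is
\[C(G)=\lim_{k\to\infty}\omega(G^k)^{1/k}=\sup_{k\geq 1}\omega(G^k)^{1/k},\]
which is the usual Shannon capacity $\Theta(\bar G)$ of the complement \cite{S56}. The \emph{Mycielskian} $M(G)$ \cite{M55} is formed from $G$ by adding, for each vertex $v$, a vertex $v'$ joined to the neighbors of $v$ in $G$, and then a vertex $z$ joined to all the $v'$. When $G$ has an edge, this operation preserves the clique number and raises the chromatic number by one. As $\omega\leq C\leq\chi$, one may ask whether it always raises the capacity. Two kinds of evidence suggest that it does:
\begin{itemize}
\item The classical upper bounds on the capacity increase. Larsen, Propp, and Ullman \cite{LPU95} showed that $\chi_f(M(G))=\chi_f(G)+1/\chi_f(G)$, and Csonka and Simonyi \cite{CS24} found an analogous formula for the Lov\'asz theta number of the complement. (See \cite{C25} for the fractional Haemers bound.)
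\item Csonka and Simonyi \cite{CS24} also proved that $C(M(G))>C(G)$ whenever $G$ \emph{attains} its capacity, meaning that $C(G)=\omega(G^k)^{1/k}$ for some $k$. The first case is Shannon's code of size $5$ for the pentagon $C_5=M(K_2)$.
\end{itemize}
Whether the strict inequality holds for all graphs was left open in \cite{CS24}; see also the outlook of Lavi and Sason \cite{LS26}. Attainment is a genuine restriction. It fails for the wheel with five spokes, whose capacity $1+\sqrt5$ is not a root of an integer, and for many other graphs \cite{LS26,CCLMZ26}. It is also hard to check, since even $C(C_7)$ is unknown. Nor can it be removed by passing to a limit: from a clique of size $N$ in $G^k$, the argument of \cite{CS24} gives $C(M(G))\geq(N^N+1)^{1/(kN)}$, and the gain over $N^{1/k}$ is so small that it need not make up the difference $C(G)-N^{1/k}$.

Our main result removes the hypothesis.

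\begin{thm}\label{thm:main}
For every graph $G$ there is a positive integer $r$ such that $C(M(G))^r\geq C(G)^r+1$. In particular, $C(M(G))>C(G)$.
\end{thm}

The argument works just as well for digraphs, where the corresponding parameter is the Sperner capacity \cite{GKV93}. Our digraphs are finite, nonempty, and loopless, may have arcs in both directions between two vertices, and have their arcs written $u\to v$. In the power $D^k$ we have $x\to y$ if $x_i\to y_i$ for some $i$. A \emph{transitive clique} is a sequence $v_1,\ldots,v_m$ with $v_i\to v_j$ for all $i<j$. Let $\omega(D)$ be the largest size of a transitive clique, and define the \emph{Sperner capacity} $C(D)$ by the same formula as above.\footnote{Sperner capacity is often defined using cliques with arcs in both directions. The limit is the same, because among the words of length $n$ over a transitive clique $v_1,\ldots,v_m$, those with a given sum of indices form such a clique, and some sum is shared by at least $m^n/(mn)$ words.} The \emph{directed Mycielskian} $\dM(D)$ has vertices $v$ and $v'$ for each $v\in V(D)$, and one more vertex $z$. It has the arcs $u\to v$, $u'\to v$, and $u\to v'$ for each arc $u\to v$ of $D$, as well as the arcs $z\to v'$ for all $v$.

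\begin{thm}\label{thm:directed}
For every digraph $D$ there is a positive integer $r$ such that $C(\dM(D))^r\geq C(D)^r+1$. In particular, $C(\dM(D))>C(D)$.
\end{thm}

If a graph $G$ is viewed as a symmetric digraph, then the two definitions of $C(G)$ agree and $\dM(G)$ is a subdigraph of $M(G)$. Thus Theorem~\ref{thm:main} is a consequence of Theorem~\ref{thm:directed}. In both theorems $r$ can be bounded in terms of the number of vertices, although our bound is of tower type (Proposition~\ref{prop:length}).

The method comes from Zhu's work \cite{Z25} on complements of odd cycles, which improved a bound of Bohman and Holzman \cite{BH03} and is closely related to a construction of Day and Johnson \cite{DJ17}. Zhu builds a \emph{skeleton}, a clique of size $2^k$ in the $k$th power of a path in which every word has a coordinate at an end of the path. Such a clique can be enlarged by one word once the path is closed up to an odd cycle. Skeletons are grown by \emph{expansions}, which replace one coordinate by two. The feature we take from this is that an expansion only has to respect pairs of words that are equal or adjacent in the old coordinate. In other words, it is a homomorphism out of a \emph{lexicographic} product, in Zhu's case that of a path with $K_2$. We replace $K_2$ by lexicographic powers of $G$ itself. These lose nothing in capacity, and so they can stand in for an optimal clique, which may not exist.

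\subsection*{Connection with Ramsey numbers and hat guessing}
The capacities of the Mycielski graphs $K_2$, $M(K_2)$, $M(M(K_2)),\ldots$ are unbounded if and only if the $k$-color Ramsey number of the triangle grows superexponentially in $k$ (see \cite{Si18}). Superexponential growth was proved in 2026 by OpenAI \cite{O26} and extended to all odd cycles by Steiner \cite{St26}. This does not exclude steps at which the capacity stays the same, and the theorem of Csonka and Simonyi applies to a given step only if attainment is known there. Theorem~\ref{thm:main} covers every step.

\begin{cor}
The Shannon OR-capacities of the Mycielski graphs form a strictly increasing sequence.
\end{cor}

Our proof also shares an ingredient with \cite{O26}. There, a strategy for the hat guessing game on complete bipartite graphs \cite{BHKL08,ABST20} is used to make two large sets of words completely adjacent, and we borrow this idea. In \cite{O26} the guesses are paid for by leaving some colors unused in each block. We cannot afford any loss, since in the end we gain only one word. We therefore keep all the words and express the guesses through the choice of which letters receive a prime.

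\section{Proof of Theorem \ref{thm:directed}}
Fix a digraph $D$ with vertex set $V$, and let $D'=\dM(D)-z$. We call the letters $v'$ \emph{primed}. If $u\to v$ in $D$, then priming one of $u$ and $v$ preserves this arc in $D'$, but priming both destroys it. We write $[n]=\{1,\ldots,n\}$.

The \emph{lexicographic power} $D^{[k]}$ has vertex set $V^k$, with $x\to y$ if $x\neq y$ and $x_i\to y_i$ at the first index $i$ where $x$ and $y$ differ. Hence, for $x,\tilde x\in V^k$ and $y,\tilde y\in V^\ell$,
\begin{equation}\label{eq:lex}
(x,y)\to(\tilde x,\tilde y)\text{ in }D^{[k+\ell]}\iff x\to\tilde x\text{ in }D^{[k]},\text{ or }x=\tilde x\text{ and }y\to\tilde y\text{ in }D^{[\ell]}.
\end{equation}

\begin{defn}
A \emph{skeleton of length $k$} is a homomorphism (an arc-preserving map) $\sigma\colon D^{[k]}\to(D')^k$. For $W\subseteq V$, its \emph{$W$-interior} is $\Int_W\sigma=\sigma(V^k)\cap W^k$, the set of words in its image whose letters are all unprimed and in $W$. We call $W$ \emph{good} if some skeleton has empty $W$-interior.
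\end{defn}

The identity map on $V^k$ is a skeleton, and permuting the coordinates of $(D')^k$ turns a skeleton into a skeleton.

\begin{prop}\label{prop:goodtobound}
If there is a skeleton of length $r$ with empty $V$-interior, then $C(\dM(D))^r\geq C(D)^r+1$.
\end{prop}
\begin{proof}
Let $L=D^{[r]}$, and let $L^+$ consist of $L$ and a new vertex $*$ with an arc to every vertex of $L$. Every word in the image of the skeleton has a primed letter, so sending $*$ to $(z,\ldots,z)$ extends the skeleton to a homomorphism $L^+\to\dM(D)^r$. Applied coordinatewise, a homomorphism maps transitive cliques in any power to transitive cliques of the same size. Thus
\[C(\dM(D))^r=C(\dM(D)^r)\geq C(L^+).\]
We finish with the two standard inequalities $C(L)\geq C(D)^r$ and $C(L^+)\geq C(L)+1$, the second of which goes back to Shannon \cite{S56}.

For the first, let $c_1,\ldots,c_N$ be a transitive clique in $D^m$. To each $a\in[N]^r$ associate the $r\times m$ matrix with rows $c_{a_1},\ldots,c_{a_r}$. Its columns are vertices of $L$, so it is a vertex of $L^m$. Suppose that $a$ and $b$ first differ at index $j$, with $a_j<b_j$. In some column there is an arc from the entry of $c_{a_j}$ to the entry of $c_{b_j}$. The two matrices agree above row $j$, so this column gives an arc of $L$. The $N^r$ matrices, ordered lexicographically by $a$, therefore form a transitive clique. Hence $\omega(L^m)\geq\omega(D^m)^r$ for all $m$.

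For the second, take for each $S\subseteq[n]$ a largest transitive clique of $L^{|S|}$, write its words in the positions of $S$, and put $*$ in all other positions. List these cliques one after another in order of nondecreasing $|S|$. If $S$ is listed before $T$, then $T\setminus S$ is nonempty, and any position in it gives an arc from each word for $S$ to each word for $T$. Thus $\omega((L^+)^n)\geq\sum_{j=0}^n\binom nj\omega(L^j)$, where $\omega(L^0)=1$. Given $0<c<C(L)$, there is $\varepsilon>0$ with $\omega(L^j)\geq\varepsilon c^j$ for all $j\geq0$. The sum is then at least $\varepsilon(1+c)^n$, so $C(L^+)\geq1+c$.
\end{proof}

Our goal is therefore to show that $V$ is good, and we will do so by showing inductively that all of its subsets are. We begin with two simple sources of skeletons.

\begin{prop}\label{prop:indep}
If $I\subseteq V$ spans no arc, then for every $k\geq1$ the map on $V^k$ that primes all letters belonging to $I$ is a skeleton, and its $W$-interior is $(W\setminus I)^k$. In particular, $I$ is good.
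\end{prop}
\begin{proof}
If $x\to y$ in $D^{[k]}$, then $x_i\to y_i$ for some $i$, and at most one of $x_i$ and $y_i$ is primed by the map. The description of the interior is immediate.
\end{proof}

\begin{prop}\label{prop:stack}
Let $\sigma$ be a skeleton of length $k$, and for each word $w$ in its image let $\tau_w$ be a skeleton of length $\ell$. Then $(x,y)\mapsto(\sigma(x),\tau_{\sigma(x)}(y))$ is a skeleton of length $k+\ell$, and its $W$-interior is
\[\{(w,\tilde w): w\in\Int_W\sigma,\ \tilde w\in\Int_W\tau_w\}.\]
\end{prop}
\begin{proof}
Consider an arc $(x,y)\to(\tilde x,\tilde y)$. In the first case of \eqref{eq:lex} we have $\sigma(x)\to\sigma(\tilde x)$. In the second case the same skeleton $\tau_{\sigma(x)}$ is applied to $y$ and to $\tilde y$, and it preserves the arc between them. The formula for the interior follows from the definition.
\end{proof}

When $\tau_w$ does not depend on $w$, Proposition~\ref{prop:stack} simply places two skeletons \emph{side by side}, and the resulting $W$-interior is the product of their $W$-interiors. In particular, by adding an identity skeleton, a witness to the goodness of $W$ can be padded to any greater length.

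The next statement is our version of an expansion. It replaces each vertex $v$ by a copy of $D^{[\ell]}$, embedded in a way that depends on $v$. For sets $S$ and $T$ of words of the same length, write $S\Rightarrow T$ if $s\to t$ for all $s\in S$ and $t\in T$.

\begin{prop}\label{prop:expand}
Let $W\subseteq V$, and let $(\tau_v)_{v\in V}$ be skeletons of a common length $\ell$. Suppose that $\Int_W\tau_u\Rightarrow\Int_W\tau_v$ for every arc $u\to v$ with $u,v\in W$. Then there is a skeleton of length $\ell+1$ with empty $W$-interior.
\end{prop}
\begin{proof}
For $v\in V$ and $y\in V^\ell$, define
\[\psi(v,y)=\begin{cases}(v',\tau_v(y))&\text{if }v\in W\text{ and }\tau_v(y)\in W^\ell,\\ (v,\tau_v(y))&\text{otherwise.}\end{cases}\]
No word in the image of $\psi$ lies in $W^{\ell+1}$. To see that $\psi$ is a skeleton, consider an arc $(u,x)\to(v,y)$ of $D^{[\ell+1]}$. If $u=v$, then $x\to y$, so $\tau_u(x)\to\tau_v(y)$. Otherwise $u\to v$, and the first coordinate gives an arc from $\psi(u,x)$ to $\psi(v,y)$ unless both first letters are primed. In that case $u,v\in W$, $\tau_u(x)\in\Int_W\tau_u$, and $\tau_v(y)\in\Int_W\tau_v$, so $\tau_u(x)\to\tau_v(y)$ by assumption.
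\end{proof}

\begin{rmk}
Let $D$ be a single edge $uv$ and $W=V$. Let $\tau_u$ and $\tau_v$ be the skeletons of length $1$ that prime $v$ and $u$, respectively. Then the image of $\psi$ is $\{(u',u),(u,v'),(v,u'),(v',v)\}$, and adding $(z,z)$ gives Shannon's code for the pentagon.
\end{rmk}

It remains to find skeletons whose interiors are completely adjacent. For this we use the winning strategy of Butler, Hajiaghayi, Kleinberg, and Leighton \cite{BHKL08} for hat guessing on a complete bipartite graph. We include its proof, as we need the two sides to have different sets of hat colors.

\begin{prop}\label{prop:hats}
Let $X$ and $Y$ be nonempty finite sets. There are nonempty finite sets $A$ and $B$ and functions $f\colon Y^B\to X^A$ and $g\colon X^A\to Y^B$ such that, for all $x\in X^A$ and $y\in Y^B$, we have $x_a=f(y)_a$ for some $a\in A$ or $y_b=g(x)_b$ for some $b\in B$.
\end{prop}
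\begin{proof}
Let $B=[\,|X|\,]$, let $A$ be the set of all functions $Y^B\to X$, and set $f(y)_a=a(y)$. Given $x\in X^A$, say that $y\in Y^B$ \emph{misses} $x$ if $a(y)\neq x_a$ for all $a\in A$. If $|X|$ different elements of $Y^B$ missed $x$, then some $a\in A$ would map them bijectively onto $X$, and one of them would satisfy $a(y)=x_a$, a contradiction. So the elements that miss $x$ can be listed as $y^{(1)},\ldots,y^{(m)}$ with $m<|B|$. Set $g(x)_b=y^{(b)}_b$ for $b\leq m$, and choose the other entries of $g(x)$ arbitrarily.
\end{proof}

\begin{prop}\label{prop:pair}
Suppose that $W\subseteq V$ spans at least one arc and that every proper subset of $W$ is good. Then there are skeletons $\alpha$ and $\beta$ of the same length with $\Int_W\alpha\Rightarrow\Int_W\beta$.
\end{prop}
\begin{proof}
Let $P$ be the set of vertices of $W$ with an out-neighbor in $W$, and let $Q$ be the set of those with an in-neighbor in $W$. Both sets are nonempty, and neither $W\setminus P$ nor $W\setminus Q$ spans an arc. By padding, choose $k$ such that the goodness of each proper subset of $W$ is witnessed by a skeleton of length $k$. Put $R=k|W|$, $X=P^R$, and $Y=Q^R$.

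We first claim that for each $p\in X$ there is a skeleton $\beta_p$ of length $R$ with
\begin{equation}\label{eq:beta}
p\to w\quad\text{for all }w\in\Int_W\beta_p.
\end{equation}
Indeed, some letter $u\in P$ occurs in at least $k$ positions of $p$. The set $W_u=\{t\in W:u\not\to t\}$ is a proper subset of $W$, so there is a skeleton of length $k$ with empty $W_u$-interior. Pad it to length $R$ with an identity skeleton, and permute coordinates so that its original $k$ coordinates fall on positions where $p$ has the letter $u$. Let $\beta_p$ be the result. Every $w\in\Int_W\beta_p$ has a letter of $W\setminus W_u$ in one of these $k$ positions, which proves \eqref{eq:beta}. The same argument with in-neighbors in place of out-neighbors gives, for each $q\in Y$, a skeleton $\alpha_q$ of length $R$ with
\begin{equation}\label{eq:alpha}
w\to q\quad\text{for all }w\in\Int_W\alpha_q.
\end{equation}

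Now take $A$, $B$, $f$, and $g$ from Proposition~\ref{prop:hats}. The skeletons $\alpha$ and $\beta$ will have length $R(|A|+|B|)$. We divide their coordinates into blocks of size $R$, with the blocks indexed by $A$ followed by those indexed by $B$.

To construct $\alpha$, use on the $A$-blocks the skeleton of Proposition~\ref{prop:indep} that primes $W\setminus P$. Its $W$-interior is $X^A$. Extend it to the $B$-blocks by Proposition~\ref{prop:stack} as follows: after a word $x\in X^A$, use the skeletons $\alpha_{g(x)_b}$ for $b\in B$ side by side, and after any other word use the identity. By \eqref{eq:alpha}, every word of $\Int_W\alpha$ has the form
\[(x,s),\qquad\text{where }x\in X^A\text{ and }s_b\to g(x)_b\text{ for all }b\in B.\]

To construct $\beta$, we fill the blocks in the opposite order. On the $B$-blocks use the skeleton that primes $W\setminus Q$, whose $W$-interior is $Y^B$. After a word $y\in Y^B$, use the skeletons $\beta_{f(y)_a}$ for $a\in A$ side by side on the $A$-blocks, and after any other word use the identity. Then permute coordinates so that the $A$-blocks come first. By \eqref{eq:beta}, every word of $\Int_W\beta$ has the form
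\[(t,y),\qquad\text{where }y\in Y^B\text{ and }f(y)_a\to t_a\text{ for all }a\in A.\]

Take one word of each form. By Proposition~\ref{prop:hats}, either $x_a=f(y)_a$ for some $a$, in which case $x_a\to t_a$, or $y_b=g(x)_b$ for some $b$, in which case $s_b\to y_b$. Either way, $(x,s)\to(t,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:directed}]
We show by induction on $|W|$ that every $W\subseteq V$ is good. If $W$ spans no arc, this is Proposition~\ref{prop:indep}. Otherwise, Proposition~\ref{prop:pair} and the induction hypothesis give skeletons $\alpha$ and $\beta$ of a common length with $\Int_W\alpha\Rightarrow\Int_W\beta$.

Take one block of coordinates of this length for each arc $e$ spanned by $W$. For $v\in V$, form $\tau_v$ by placing the following skeletons side by side: on block $e$, use $\alpha$ if $v$ is the tail of $e$, use $\beta$ if $v$ is the head of $e$, and use the identity otherwise. Let $e$ be an arc $u\to v$ with $u,v\in W$. On block $e$, every word of $\Int_W\tau_u$ restricts to a word of $\Int_W\alpha$, and every word of $\Int_W\tau_v$ restricts to a word of $\Int_W\beta$. Hence $\Int_W\tau_u\Rightarrow\Int_W\tau_v$, and $W$ is good by Proposition~\ref{prop:expand}.

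In particular $V$ is good, and the theorem follows from Proposition~\ref{prop:goodtobound}.
\end{proof}

\begin{rmk}
Applying Theorem~\ref{thm:directed} to the reverse of $D$ shows that it remains true if all the arcs at $z$ are reversed. It can fail if only some of them are. Let $D$ be a single arc $u\to v$, so that $C(D)=2$, and orient the edges at $z$ as $v'\to z\to u'$. Sending $u,u'$ to $0$, sending $v,v'$ to $1$, and sending $z$ to $2$ gives a homomorphism to the cyclic triangle, whose Sperner capacity is also $2$ \cite{CFGLS93}.
\end{rmk}

\section{Further Remarks Concerning Skeletons}
The proof above makes no reference to the value of $C(D)$ or to any particular code, so it is effective. The resulting bound is very weak.

\begin{prop}\label{prop:length}
If $D$ has $n$ vertices, then $r$ in Theorem~\ref{thm:directed} can be taken to be at most a tower of twos of height $O(n)$.
\end{prop}
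\begin{proof}
Suppose that the goodness of every set of size less than $m$ is witnessed at length $k$, and let $|W|=m$. In Proposition~\ref{prop:pair} we have $R\leq nk$ and $|X|,|Y|\leq h$, where $h=n^{nk}$. Thus $|B|\leq h$ and $|A|\leq h^{h^h}$, so $\alpha$ and $\beta$ have length at most $2nk\,h^{h^h}$. As $W$ spans fewer than $n^2$ arcs, its goodness is witnessed at length at most $1+2n^3k\,h^{h^h}$. This is bounded by a fixed number of exponentials applied to $\max\{n,k\}$, and the induction has at most $n$ steps.
\end{proof}

Much shorter skeletons can exist. For $K_n$, the clique constructed by Csonka and Simonyi \cite{CS24} is the image of a skeleton of length $n$ with empty interior. The next proposition shows that this length is optimal for $n\geq3$, and it also marks a limit of our method. Recall that the \emph{generalized Mycielskian} $M_p(G)$ has a vertex $(v,i)$ at each \emph{level} $0\leq i<p$ for each $v\in V(G)$, together with a vertex $z$ joined to all of level $p-1$. The vertices $(u,i)$ and $(v,j)$ are adjacent if $uv\in E(G)$ and either $|i-j|=1$ or $i=j=0$. Thus $M_2(G)=M(G)$ and $M_p(K_2)=C_{2p+1}$.

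\begin{prop}\label{prop:limit}
Let $n\geq3$ and $p\geq2$, and let $S$ be a clique of size $n^k$ in $(M_p(K_n)-z)^k$. Then no word of $S$ has a letter of level $2$ or more, and at most $kn^{k-1}$ words of $S$ have a letter of level $1$.
\end{prop}
\begin{proof}
Forgetting levels is a homomorphism to $K_n^k$, so it maps $S$ bijectively onto $[n]^k$. Consider $n$ words of $S$ whose images agree outside coordinate $i$. They can be adjacent only in coordinate $i$, so their $i$th letters form a clique of size $n$ in $M_p(K_n)-z$. In this graph a vertex of level at least $2$ lies in no triangle, and no two vertices of level $1$ are adjacent. So none of these $n$ letters has level $2$ or more, and at most one has level $1$. For each of the $k$ choices of $i$, the set $S$ is partitioned into $n^{k-1}$ such groups of words, and both claims follow.
\end{proof}

For $p\geq3$, then, the word $(z,\ldots,z)$ cannot be added to such a clique. This is in contrast to the case $n=2$ treated in \cite{BH03,Z25}. We do not know whether $C(M_p(G))>C(G)$ for all graphs $G$ and all $p$, and Proposition~\ref{prop:limit} shows that a proof would need more than a skeleton and one extra word.

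Finally, the increase that we obtain depends on the number of vertices of $G$, whereas the increases in $\chi_f$ and in the theta number depend only on their values at $G$.

\begin{ques}
For each $t$, is there some $\delta>0$ such that $C(M(G))\geq C(G)+\delta$ for all graphs $G$ with $C(G)\leq t$?
\end{ques}

\end{document}
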